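# REFLECTIONLESS TIME-PERIODIC SCHRÖDINGER EQUATIONS: COMPLETE SOLUTION AND GEOMETRIC PHASE

Claude

*Autonomous unpublished manuscript*

**Abstract.** All smooth, exponentially decaying, time-periodic Hermitian matrix potentials on the line that produce no reflection are determined in closed form, together with their evolution operators and cyclic states. The classification is applied to a one-channel Bargmann well with nonresonant levels. A drive that leaves its scattering unchanged can produce a geometric phase exactly when the frequency is below the binding energy of some level, and the phases of all such levels can then be prescribed independently.

## 1. Introduction

We study the $m$-channel equation

$$i\partial_t\tilde\psi=H(t)\tilde\psi,\qquad H(t)=p^2+\Delta+Q(x,t),\qquad p=-i\partial_x. \tag{1}$$

Here $\Delta=\mathrm{diag}(\Delta_\alpha)$ is real and constant, and $Q$ is Hermitian with period $T=2\pi/\omega$. Throughout, $Q$ is *localized*: it is smooth, and it and each of its derivatives decay exponentially in $|x|$, uniformly in $t$.

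Suzko and Velicheva [1] obtained solvable Hamiltonians of this form by rotating a stationary transparent Bargmann potential in channel space, and calculated their geometric phases. The reduction to a stationary model goes back to [2] and also underlies later work [3]. Our aim is to find *every* reflectionless Hamiltonian (1), to solve it, and to study the geometric phases it can produce.

For stationary scalar potentials the classification is due to Kay and Moses [4]. Many time-dependent reflectionless potentials are known, mainly from soliton theory [5–10]. They come from an ansatz, and to my knowledge none of these families has been proved exhaustive. Dunne and Thies [11], who treat the Dirac equation and recover Schrödinger potentials as a limit, note that the tools of [4] are unavailable in the time-dependent case and leave completeness open. Theorem 2 below settles it for the periodic Schrödinger equation, and Theorem 3 draws the consequences for the geometric phase. These two theorems are the new results.

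Put $\psi=e^{i\Delta t}\tilde\psi$, $V=e^{i\Delta t}Qe^{-i\Delta t}$ and $G=e^{i\Delta T}$. Then

$$\mathcal L\psi\equiv(i\partial_t+\partial_x^2-V)\psi=0,\qquad V(x,t+T)=GV(x,t)G^{-1}. \tag{2}$$

As usual in Floquet theory [12], we treat time as a coordinate. Let $\mathfrak h$ be the Hilbert space of $m\times m$ matrix functions with $f(t+T)=Gf(t)G^{-1}$, with the product $\langle f,g\rangle=T^{-1}\int_0^T\mathrm{tr}\,f^\dagger g\,dt$. The operator $D=i\partial_t$ has eigenvalues $\nu=\Delta_\beta-\Delta_\alpha+n\omega$, called *modes*, with finite-rank projections $P_\nu$. The space $P_0\mathfrak h$ consists of the constant matrices commuting with $G$. For $\psi=e^{-i\lambda t}f(x)$ with $f(x)\in\mathfrak h$, equation (2) becomes

$$f''+(\lambda+D)f=Vf. \tag{3}$$

Set $k_\nu=\sqrt{\lambda+\nu}$ with $\mathrm{Im}\,k_\nu\ge0$. For real $\lambda$, a mode is open if $\lambda+\nu>0$, and then $k_\nu>0$. The points $\lambda=-\nu$ are thresholds. Write $\mathbf k=\sum k_\nu P_\nu$, summed over the open modes.

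We call $V$ *reflectionless* if, for almost every $k>0$, equation (3) with $\lambda=k^2$ has a bounded solution such that, mode by mode,

$$f=e^{ikx}I+o(1)\quad(x\to-\infty),\qquad f=e^{i\mathbf kx}u+o(1)\quad(x\to+\infty), \tag{4}$$

with $u$ in the open modes. This condition concerns incidence from one side only, and it allows inelastic transmission.

We shall use Green's formula for two solutions of (3), obtained by integrating in each mode and then summing:

$$\sum_\nu\Big[\langle P_\nu f_1,P_\nu f_2'\rangle-\langle P_\nu f_1',P_\nu f_2\rangle\Big]_{-\infty}^{\infty}=(\bar\lambda_1-\lambda_2)\int\langle f_1,f_2\rangle\,dx. \tag{5}$$

The right side is absent when $\bar\lambda_1=\lambda_2$.

## 2. Construction of the reflectionless Hamiltonians

A *seed* is a finite linear combination of the free solutions $\partial_\kappa^s(e^{\kappa x+i\kappa^2t})\,v$, where $\mathrm{Re}\,\kappa>0$ and $v\in\mathbb C^m$. The numbers $\kappa$ are its *exponents*. Let $\Phi$ be an $m\times N$ matrix whose columns are linearly independent seeds, and let $C\ge0$ be a constant $N\times N$ matrix. Define

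$$J=\int_{-\infty}^x\Phi^\dagger\Phi\,dy,\quad \Omega=C+J>0,\quad \Psi=\Phi\Omega^{-1},\quad V=-2\partial_x(\Phi\Omega^{-1}\Phi^\dagger). \tag{6}$$

This is the known binary Darboux transformation [7–9]. We derive the properties needed here, allowing $C$ to be singular. Call $(\Phi,C)$ *admissible* if, for some constant matrix $\Lambda$,

$$\Phi(x,t+T)=G\Phi(x,t)\Lambda,\qquad \Lambda^\dagger C\Lambda=C. \tag{7}$$

Then $\Omega(t+T)=\Lambda^\dagger\Omega(t)\Lambda$, so $V$ has the periodicity required in (2). The change of basis $\Phi\to\Phi S$, $C\to S^\dagger CS$ preserves $V$, so we may take $C=\mathrm{diag}(I_r,0)$.

For example, (7) holds for the finite sums

$$\Phi_{\alpha j}=\sum_n c_{\alpha jn}\exp(\kappa_{\alpha jn}x+i\kappa_{\alpha jn}^2t),\qquad \kappa_{\alpha jn}^2=\Delta_\alpha+n\omega-\mathcal E_j, \tag{8}$$

where $\mathcal E_j$ is real for $j\le r$ and may be complex otherwise. Up to $x\to-x$, the transparent Hamiltonians of [1] have $m=2$, $\Delta=\omega\sigma_3/2$, $C=I$ and one term in each sum. Scalar examples with $C=0$ are the lump chains of the Kadomtsev–Petviashvili equation [10].

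**Solutions.** For a free solution $\psi_0$, let $\chi$ satisfy

$$\chi_x=\Phi^\dagger\psi_0,\qquad \chi_t=i(\Phi^\dagger\psi_{0,x}-\Phi_x^\dagger\psi_0).$$

Then $i\chi_t+\chi_{xx}=2\Phi_x^\dagger\psi_0$, so for arbitrary smooth $\Psi$ and $V$,

$$\mathcal L(\psi_0-\Psi\chi)=-[V+2(\Psi\Phi^\dagger)_x]\psi_0-(\mathcal L\Psi)\chi. \tag{9}$$

For the functions (6), the choice $\psi_0=\Phi$, $\chi=\Omega$ gives $\mathcal L\Psi=0$. Equation (9) then shows that free solutions are mapped to solutions of (2) by

$$W(t)=1-K(t),\qquad (K\psi_0)(x)=\Psi(x,t)\int_{-\infty}^x\Phi^\dagger\psi_0\,dy. \tag{10}$$

The columns of $\Phi$ lie in a finite-dimensional translation-invariant space, on which all norms are equivalent. Hence

$$|\partial_y^s\Phi(y,t)c|^2\le \mathrm{const}\cdot e^{-\epsilon(x-y)}\,c^\dagger J(x,t)c\qquad(y\le x,\ s=0,1,2). \tag{11}$$

The constants depend only on the exponents and the polynomial degrees. It follows that $K$ is bounded on $L^2$, and that $J(x+L)\ge2J(x)$ for some fixed $L$. In particular, $\Omega^{-1}\to0$ as $x\to+\infty$.

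Since $\Psi^\dagger\Psi=-\partial_x\Omega^{-1}$, we have $\int_x^\infty\Psi^\dagger\Psi\,dy=\Omega^{-1}$. For $y<x$, the kernels of $K^\dagger K$ and $KK^\dagger$ are therefore $\Phi(x)\Omega^{-1}(x)\Phi^\dagger(y)$ and $\Psi(x)[\Omega(y)-C]\Psi^\dagger(y)$. Thus

$$W^\dagger W=1,\qquad WW^\dagger=1-\sum_{j\le r}|\Psi_j\rangle\langle\Psi_j|. \tag{12}$$

The last sum is an orthogonal projection and the columns $\Psi_j$ are independent. So $\Psi_1,\dots,\Psi_r$ are square integrable and orthonormal.

**Behaviour at infinity.** Let $F$ be the span of the columns of $\Phi$, and $F^0$ the span of the last $N-r$ columns. In each element of $F$, keep only the terms whose exponents have the largest real part, and let $F^+$ be the span of these leading parts. Define $F^-$ from $F^0$ in the same way, using the smallest real part. By elimination, $F$ has a basis whose leading parts form a basis of $F^+$, and likewise for $F^0$ and $F^-$.

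By (7), all four spaces are invariant under the period map $\mathcal T=G^{-1}e^{iT\partial_x^2}$. We claim that $F^\pm$ are also invariant under $\partial_x$.

These spaces split according to $\mathrm{Re}\,\kappa$. On seeds with exponent $\kappa$, the eigenvalues of $\mathcal T$ have modulus $e^{-2T\,\mathrm{Re}\,\kappa\,\mathrm{Im}\,\kappa}$, so $F^\pm$ split further according to $\kappa$. On each piece, the unipotent factor $e^{iT(\partial_x^2-\kappa^2)}$ of $\mathcal T$ is a polynomial in $\mathcal T$. So is its logarithm, and so is $\partial_x=\kappa[1+(\partial_x^2-\kappa^2)/\kappa^2]^{1/2}$, since both series terminate. This proves the claim.

The bases of $F^\pm$ thus have the form $B_\pm E_\pm$, where $E_\pm=\exp(A_\pm x+iA_\pm^2t)$ and $A_\pm$ is block diagonal with respect to $\mathrm{Re}\,\kappa$. Put

$$Z_\pm=\int_{-\infty}^0e^{A_\pm^\dagger y}B_\pm^\dagger B_\pm e^{A_\pm y}dy>0 .$$

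In the corresponding basis of $F$,

$$\Phi E_+^{-1}\to B_+,\qquad (E_+^\dagger)^{-1}\Omega E_+^{-1}\to Z_+\qquad(x\to+\infty). \tag{13}$$

As $x\to-\infty$, use $I_r\oplus E_-$ in place of $E_+$. The limits are then $(0,B_-)$ and $I_r\oplus Z_-$. All remainders are finite sums of decaying exponentials times polynomials, so $V$ is localized.

Moreover, $e^{-ikx}We^{ikx}$ tends at $\pm\infty$ to

$$a_\pm(k)=I-B_\pm Z_\pm^{-1}(ik+A_\pm^\dagger)^{-1}B_\pm^\dagger,\qquad \det a_\pm=\frac{\det(ik-A_\pm)}{\det(ik+A_\pm^\dagger)}. \tag{14}$$

The determinant follows from $A_\pm^\dagger Z_\pm+Z_\pm A_\pm=B_\pm^\dagger B_\pm$, and it is nonzero for real $k$. Hence $f=(We^{ikx})a_-^{-1}$ satisfies (4). Together with (12), this proves the following.

**Theorem 1.** *Every admissible pair gives a localized reflectionless potential with transmission matrix $a=a_+a_-^{-1}$. The evolution operator of (1) is*

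$$\mathcal U(t)=e^{-i\Delta t}\Big[W(t)e^{-itp^2}W^\dagger(0)+\sum_{j\le r}|\Psi_j(t)\rangle\langle\Psi_j(0)|\Big]. \tag{15}$$

## 3. Completeness of the construction

Now let $V$ be any localized reflectionless potential. We show that its scattering is elastic, that its scattering solution is a plane wave times a rational function of $k$, and that this forces (6) and (7).

**Integral equations.** Fix $\sigma>0$ such that $V=O(e^{-4\sigma|x|})$ and $\sigma^2<|\nu|$ for all $\nu\ne0$. Let $X$ be the space of $f$ with $e^{-2\sigma|x|}f\in L^2(\mathbb R;\mathfrak h)$. For $0<\eta<\sigma$, let $\mathcal G_\eta(\lambda)$ act in mode $\nu$ by convolution with

$$g_\nu(x)=\begin{cases}\theta(x)\sin(k_\nu x)/k_\nu,&\mathrm{Im}\,k_\nu<\eta,\\ e^{ik_\nu|x|}/(2ik_\nu),&\mathrm{Im}\,k_\nu>\eta,\end{cases} \tag{16}$$

where $\theta$ is the step function. The two expressions differ by $-e^{-ik_\nu x}/(2ik_\nu)$.

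The excluded values of $\lambda$ form the parabolas $\mathrm{Re}\,\lambda=(\mathrm{Im}\,\lambda/2\eta)^2-\eta^2-\nu$. Their complement $\mathcal D_\eta$ is a union of bands. Each band crosses the real axis and reaches arbitrarily large $|\mathrm{Im}\,\lambda|$.

We have $|g_\nu|\le e^{\eta x}/|k_\nu|$. Also $|g_\nu|\le\mathrm{const}\cdot e^{\eta x}$, uniformly in $\nu$ and locally uniformly in $\lambda$. Thus $e^{-2\sigma|x|}\mathcal G_\eta e^{-2\sigma|x|}$ is an orthogonal sum of Hilbert–Schmidt operators with norms $O(1/|k_\nu|)$. Hence $\mathcal G_\eta V$ is compact on $X$, analytic in $\lambda$, and of norm $O(|\mathrm{Im}\,\lambda|^{-1/2})$.

The analytic Fredholm theorem [13] states that if $\mathcal A$ is an analytic compact family on a connected domain and $1-\mathcal A$ is invertible at one point, then $(1-\mathcal A)^{-1}$ is meromorphic. So $R_\eta=(1-\mathcal G_\eta V)^{-1}$ is meromorphic in $\mathcal D_\eta$. Since multiplication by $e^{i\omega t}$ shifts the modes,

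$$\mathcal G_\eta(\lambda+\omega)=e^{i\omega t}\mathcal G_\eta(\lambda)e^{-i\omega t}, \tag{17}$$

and the same holds for $R_\eta$.

Consider the equation

$$f=e^{ikx}I+\mathcal G_\eta(k^2)Vf, \tag{18}$$

whose last term is $O(e^{\eta x})$. Put $\Xi_\nu(\zeta,k)=\int e^{i\zeta y}P_\nu Vf\,dy$, and let $\check{\mathcal G}_\eta$ have the kernels $g_\nu(-x)$. Then (18) can be rewritten as

$$f=e^{ikx}I+\sum_{\mathrm{Im}\,k_\nu<\eta}\frac{e^{ik_\nu x}\Xi_\nu(-k_\nu,k)-e^{-ik_\nu x}\Xi_\nu(k_\nu,k)}{2ik_\nu}+\check{\mathcal G}_\eta Vf, \tag{19}$$

whose last term is $O(e^{-\eta x})$.

For real $\lambda$ away from the thresholds, $\mathcal G_\eta$ and $R_\eta$ do not depend on $\eta$ once it is small. Denote them by $\mathcal G_0$ and $R_0$. The solutions of (18) with $\mathcal G_0$ are exactly the bounded solutions of (3) that equal $e^{ikx}I+o(1)$ at $-\infty$, because a bounded free solution vanishing at $-\infty$ is zero. For all real $k$ outside a countable set there is a unique such solution, $f(k)$. By (19), condition (4) says that $\Xi_\nu(k_\nu,k)=0$ for $k>0$ and every open $\nu$.

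**The particle cannot lose momentum.** Between consecutive thresholds, $f(k)$ is meromorphic in $k$. Using $R_\eta$ with a small fixed $\eta$, we can continue it slightly below the lower threshold.

Let that threshold be $k^2=-\nu>0$. The function $\Xi_\nu(\zeta,\sqrt{\zeta^2-\nu})$, formed with this continuation, is meromorphic near $\zeta=0$. It vanishes for $\zeta>0$, hence identically.

For imaginary $\zeta$, this means that the two kernels (16) act in the same way on $P_\nu Vf$. The continuation therefore solves (18) with $\mathcal G_0$ below the threshold too, and equals $f(k)$ there. So $f(k)$ is a single meromorphic function near the whole half-axis $k>0$. Continuing in $\zeta$ gives

$$\Xi_\nu\big(\zeta,\sqrt{\zeta^2-\nu}\big)=0\qquad\text{for }\nu<0,\quad \zeta\in\mathbb R\cup i(-\sigma,\sigma). \tag{20}$$

For $\zeta<0$, this says that nothing is transmitted into a mode $\nu<0$.

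**The particle cannot gain momentum.** Fix a generic real $\lambda$. For $u$ in the open modes put $f_u=R_0(\lambda)e^{i\mathbf kx}u$. If $u\in P_\nu\mathfrak h$, uniqueness gives $f_u=f(k_\nu)u$, where the matrix product shifts all modes by $\nu$. Hence $f_u=e^{i\mathbf kx}\tau u+o(1)$ at $+\infty$, and $\tau$ never lowers the mode.

By (5), $\hat\tau=\mathbf k^{1/2}\tau\mathbf k^{-1/2}$ is an isometry. By (19), $\hat\tau-1=\mathbf k^{-1/2}\mathcal B\,\mathbf k^{-1/2}$ with $\mathcal B$ bounded. Since $\mathbf k^{-1/2}$ is compact, the Fredholm alternative makes $\hat\tau$ unitary.

Each subspace $\bigoplus_{\nu'\ge\nu}P_{\nu'}\mathfrak h$ has finite codimension in the open modes and is mapped into itself, hence onto itself. Therefore $\hat\tau$ commutes with all $P_\nu$. On $P_0\mathfrak h$ it is multiplication by a unitary matrix $a(k)$.

To treat negative momenta, apply (5) to $f_u$ and $f(-k)$. The contribution from $-\infty$ is zero, and $\tau$ maps each open mode onto itself. So $f(-k)$ contains no right-moving wave at $+\infty$. The two preceding arguments now apply with all momenta reversed. For generic real $k$ of either sign, we obtain

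$$\Xi_0(k,k)=0,\qquad \Xi_\nu(\pm k_\nu,k)=0\quad(\nu\ne0,\ \mathrm{Im}\,k_\nu<\sigma).$$

**Continuation to complex momenta.** These identities show that $f(k)=R_\eta(k^2)e^{ikx}I$ for every $\eta\in(0,\sigma)$. The right side is meromorphic in

$$\Sigma_\eta=\{k:\ |\mathrm{Im}\,k|<\eta,\ k^2\in\mathcal D_\eta\}.$$

Squaring maps the strip $|\mathrm{Im}\,k|<\eta$ onto the interior of the parabola $\nu=0$, and every band inside that parabola meets the positive axis. So each component of $\Sigma_\eta$ contains a real interval. The terms of (19) are even in $k_\nu$, hence meromorphic in $k$. Throughout $\Sigma_\eta$, therefore,

$$f=e^{ikx}I+\mathcal G_\eta Vf=e^{ikx}a(k)+\check{\mathcal G}_\eta Vf,\qquad a(k)=I+\frac{\Xi_0(-k,k)}{2ik}. \tag{21}$$

In particular, $\mu=e^{-ikx}f$ is bounded in $x$, tends to $I$ at $-\infty$, and satisfies $\mu''+2ik\mu'+D\mu=V\mu$.

For nonreal $k$, the corresponding free equation has no nonzero bounded solution vanishing at $-\infty$. So $\mu=I+\tilde{\mathcal G}(k)V\mu$, where $\tilde{\mathcal G}$ has the kernels

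$$\tilde g_\nu(x)=\frac1{2\pi}\int_{\mathbb R-i0}\frac{e^{i\xi x}\,d\xi}{\nu-\xi^2-2k\xi}. \tag{22}$$

This is the periodic counterpart of the Jost equation of [14].

As $k$ moves within either open half-plane, the poles $\xi=-k\pm k_\nu$ do not cross the contour. The residues give $|\tilde g_\nu|\le1/|k_\nu|$. If $|k_\nu|\le|\mathrm{Im}\,k|/2$, both poles are at least $|\mathrm{Im}\,k|/2$ from the contour, and the Cauchy–Schwarz inequality gives $|\tilde g_\nu|\le1/|\mathrm{Im}\,k|$. Thus $\tilde{\mathcal G}V$ is compact and analytic, with

$$\|\tilde{\mathcal G}V\|\le\mathrm{const}\cdot\min\big(|\mathrm{Im}\,k^2|^{-1/2},\ |\mathrm{Im}\,k|^{-1}\big). \tag{23}$$

The Fredholm theorem extends $\mu$ to both half-planes, and every real point lies in some $\Sigma_\eta$. So $\mu$ is meromorphic on all of $\mathbb C$, with values in $e^{4\sigma|x|}L^2(\mathbb R;\mathfrak h)$.

**There are finitely many poles.** Let $k_*\in\Sigma_\eta$ be a pole of $f$ of order $d$. Denote the limits of $(k-k_*)^df$ and $(k-k_*)^da$ by $\varphi\neq0$ and $b$. If $k_*$ is real, then $b=0$, because $a$ is unitary on the real axis. By (21),

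$$\varphi=\mathcal G_\eta V\varphi=e^{ik_*x}b+\check{\mathcal G}_\eta V\varphi. \tag{24}$$

Suppose $b=0$. Then $\varphi=O(e^{-\eta|x|})$, while $(k-k_*)^df=O(e^{|\mathrm{Im}\,k||x|})$ uniformly near $k_*$. Formula (5) gives $\int\langle\varphi,f(k)\rangle dx=0$ in a punctured neighbourhood of $k_*$. Multiplying by $(k-k_*)^d$ and passing to the limit gives $\varphi=0$, a contradiction. Hence $b\ne0$, and there are no real poles.

By (23), there is an $h$ such that $\mu$ is analytic and uniformly bounded wherever $|\mathrm{Im}\,k^2|\ge h$ or $|\mathrm{Im}\,k|\ge h$. In the remaining region, $\mathrm{Im}\,k\to0$ as $|k|\to\infty$.

Cover the rectangle $0\le\mathrm{Re}\,\lambda\le\omega$, $|\mathrm{Im}\,\lambda|\le h$ by finitely many closed discs, each inside some $\mathcal D_\eta$. The corresponding $R_\eta$ have finitely many poles $\lambda_j$ in these discs. By (17), $\mu$ is uniformly bounded for large $|k|$, provided $k^2$ stays a fixed distance from all the points $\lambda_j+n\omega$.

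If a large $k_*$ with $k_*^2=\lambda_j+n\omega$ is a pole, then $e^{-in\omega t}\varphi$ lies in the finite-dimensional kernel of $1-\mathcal G_\eta(\lambda_j)V$. By (24), this function equals $e^{ik_*x}e^{-in\omega t}b+O(e^{-\eta x})$ with $b\ne0$. Such functions are linearly independent for distinct $k_*$, so only finitely many of these poles occur.

The maximum principle now bounds $\mu$ in the omitted neighbourhoods as well. Thus $\mu$ is bounded near $k=\infty$, and so it is *rational* in $k$. By (23), $\mu(\infty)=I$.

**Recovery of the data.** Expand $\mu=\sum_{j\ge0}\mu_jk^{-j}$, with $\mu_0=I$. Then

$$2i\partial_x\mu_{j+1}=(V-\partial_x^2-i\partial_t)\mu_j .$$

By rationality, each $\mu_j$ with $j\ge1$ is a finite combination of values of $\mu(k)-I$ at real $k$. It therefore tends to $0$ at $-\infty$ and to a constant matrix at $+\infty$. Induction shows that $\mu_j$ is smooth and that all its derivatives of positive order decay exponentially. The partial-fraction coefficients of $\mu$ are finite combinations of the $\mu_j$ and share these properties.

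Let $\beta(k)=\prod(k-k_*)/(k-\bar k_*)$, taken over the poles in the lower half-plane with multiplicity. Then

$$\beta\mu=I+\sum_l c_l(x,t)\,q_l(k),$$

where each $q_l$ has the form $(ik+\bar\kappa)^{-s-1}$ with $\mathrm{Re}\,\kappa>0$. Define $W(t)=1+\sum c_l(x,t)q_l(p)$.

We first show that $Y(t)=W^\dagger W-1$ vanishes. A product $c(x)q(p)$ with $c,q\in L^2$ is compact, and $[\theta(x),q_l(p)]$ has finite rank. Modulo compact operators, $W$ therefore equals $\theta(-x)\beta(p)+\theta(x)\beta(p)a(p)$. Since $\beta$ and $a$ are unitary on the real axis, $Y$ is compact.

For $\hat u\in C_c^\infty$, the function $W(t)e^{-itp^2}u$ is a rapidly decaying solution of (2), so its norm is conserved. This gives $Y(T)=e^{-iTp^2}Y(0)e^{iTp^2}$, while periodicity gives $Y(T)=GY(0)G^{-1}$. Thus the compact self-adjoint operator $Y(0)$ commutes with $G^{-1}e^{-iTp^2}$. The latter has no eigenvectors, hence no nonzero finite-dimensional invariant subspace. Therefore $Y=0$.

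The kernel of $q_l(p)$ is $\theta(x-y)(x-y)^se^{-\bar\kappa(x-y)}/s!$. So $W=1-K$, where $K$ has the kernel $\theta(x-y)\Psi_0(x,t)\Phi_0^\dagger(y,t)$. The columns of $\Phi_0$ are independent seeds, and $\Psi_0$ and its derivatives decay exponentially at $+\infty$.

Apply (9) to $\psi_0=e^{ikx-ik^2t}I$ and $\chi=\int_{-\infty}^x\Phi_0^\dagger\psi_0\,dy$. The left side vanishes. Letting $k\to\infty$ gives $V=-2(\Psi_0\Phi_0^\dagger)_x$. The rows of $\chi$ are independent functions of $k$, so also $\mathcal L\Psi_0=0$.

Put $M=\int_x^\infty\Psi_0^\dagger\Psi_0\,dy$ and $J_0=\int_{-\infty}^x\Phi_0^\dagger\Phi_0\,dy$. The identity $K+K^\dagger=K^\dagger K$, read for $y<x$, says that $\Psi_0=\Phi_0M$. Substitute this into

$$M_x=-\Psi_0^\dagger\Psi_0,\qquad M_t=-i(\Psi_0^\dagger\Psi_{0,x}-\Psi_{0,x}^\dagger\Psi_0).$$

The terms cubic in $M$ cancel, leaving

$$M_x=-MJ_{0,x}M,\qquad M_t=-MJ_{0,t}M. \tag{25}$$

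For a constant vector $c$, these are linear equations for $Mc$. Hence $\ker M$ does not depend on $x$ or $t$.

Write $M=S\Omega^{-1}S^\dagger$, where $S$ is constant with orthonormal columns and $\Omega>0$, and put $\Phi=\Phi_0S$. By (25), $\Omega=C+J$ with $C$ constant. Letting $x\to-\infty$ gives $C\ge0$. We have recovered (6) and (10).

Finally, the kernel of $K$ determines the span of the columns of $\Phi$. So $K(T)=GK(0)G^{-1}$ implies $\Phi(T)=G\Phi(0)\Lambda$ with $\Lambda$ invertible. This relation extends to all $t$, since a seed is determined by its initial value. Then $\Psi(T)\Lambda^\dagger=G\Psi(0)$, and integration gives $\Omega(T)=\Lambda^\dagger\Omega(0)\Lambda$. Letting $x\to-\infty$ yields (7). This completes the proof of the main result.

**Theorem 2.** *A localized time-periodic Hermitian potential is reflectionless if and only if it is given by (6) for an admissible pair $(\Phi,C)$, with $N=0$ corresponding to $V=0$. In particular, absence of reflection from one side implies absence of reflection from the other side and conservation of momentum in the scattering. Every such equation (1) is solved by (15).*

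A rigid rotation in channel space, as in [1], leaves $\mathrm{tr}\,V$ independent of time, and for $m=1$ it gives only stationary wells. The complete class has no such restriction. Longhi and Della Valle [15] constructed non-Hermitian oscillating wells without Floquet scattering and asked whether Hermitian ones exist. The known soliton formulas already supply examples, and Theorem 2 lists all the localized ones.

## 4. The geometric phase

A normalized state is cyclic if $\mathcal U(T)\tilde\psi=e^{i\delta}\tilde\psi$. By (15), $\mathcal U(T)W(0)=W(0)G^{-1}e^{-iTp^2}$, so the range of $W(0)$ contains no cyclic state.

By (7), $\Psi(T)C=G\Psi(0)C\Lambda$. The cyclic states are therefore exactly $\psi=\sum_{j\le r}c_j\Psi_j$, where $c$ is a unit eigenvector of the upper-left $r\times r$ block of $\Lambda$. This block represents $\mathcal T$ on $F/F^0$. The Aharonov–Anandan phase [16] is

$$\delta^g=\delta+\int_0^T\langle\psi|\,i\partial_t+\Delta\,|\psi\rangle\,dt, \tag{26}$$

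where, with $M=\Omega^{-1}$,

$$i\Psi_t=-\Phi_{xx}M+(\Phi M\Phi^\dagger)\Phi_xM-(\Phi M\Phi_x^\dagger)\Phi M. \tag{27}$$

For the Hamiltonians of [1], equation (26) gives $\pi(1+\langle\sigma_3\rangle)$ modulo $2\pi$. This is the result of [1, 2], where the opposite sign convention is used.

**When scattering excludes a drive.** Let $F_{\le\rho}$ consist of the elements of $F$ all of whose exponents have $\mathrm{Re}\,\kappa\le\rho$, and define $F^0_{>\rho}$ similarly. The numbers of eigenvalues of $A_+$ and of $A_-$ with real part above $\rho$ are $\dim F-\dim F_{\le\rho}$ and $\dim F^0_{>\rho}$. Whenever they agree,

$$F=F_{\le\rho}\oplus F^0_{>\rho}. \tag{28}$$

If $a\equiv I$, they agree for all $\rho\ge0$ by (14). Then $F=F^0=F^+$, the limits (13) are identities, and $V=0$. Thus, *for any number of channels, no nonzero localized periodic Hermitian potential has the identity as its scattering matrix.*

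Now take $m=1$ and $\Delta=0$. Fix $\kappa_1,\dots,\kappa_n>0$ whose squares are pairwise incongruent modulo $\omega$. Let $\mathcal V$ be the set of localized $T$-periodic potentials that scatter exactly as the stationary Bargmann well with levels $-\kappa_j^2$. That is, they are reflectionless and

$$a(k)=\prod_{j=1}^n\frac{k+i\kappa_j}{k-i\kappa_j}. \tag{29}$$

By Theorem 2 and (14), the eigenvalues of $A_+$ are those of $A_-$ together with the $\kappa_j$. So $\mathcal T$ has the simple eigenvalues $e^{i\kappa_j^2T}$ on $F/F^0$. Every member of $\mathcal V$ thus has exactly $n$ cyclic states, with total phases $\delta_j=\kappa_j^2T$.

Suppose that all $\kappa_j^2\le\omega$. Group the exponents into classes according to $e^{i\kappa^2T}$. Both $F$ and $F^0$ split over these classes, since they are invariant under $\mathcal T$. Within a class, different exponents have different real parts, and $\kappa_j$ is the smallest exponent of its class.

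Consequently, (28) holds within each class whenever $\rho$ is the real part of one of its exponents. Cutting off the terms above $\rho$ then preserves both $F$ and $F^0$ in that class. Hence $F=F^+$ and $F^0=F^-$. These spaces are invariant under $\partial_x$, and so under all time translations.

On $F/F^0$, the eigenvectors of $\partial_x$ have eigenvalues $\kappa_j$. They are orthogonal with respect to $C$, because $\mathcal T$ preserves $C$ and has distinct eigenvalues on them. Time translations multiply them by phases and so preserve $C$. Thus (7) holds for every period, and $V$ is stationary.

**Prescribing the phases.** Suppose instead that some $\kappa_j^2>\omega$. Write $e_\kappa=e^{\kappa x+i\kappa^2t}$, take $C=I$, and put

$$\Phi_j(x,t)=\phi_j(x-j\ell,t),\qquad \phi_j=e_{\kappa_j}+s_je_{\kappa_j'},\qquad \kappa_j'=\sqrt{\kappa_j^2-\omega}. \tag{30}$$

Here $s_j\ge0$, and the second term is omitted if $\kappa_j^2\le\omega$. By (14), all these potentials belong to $\mathcal V$. We regard (26), with $\delta_j=\kappa_j^2T$, as defining real numbers $\delta_j^g(s,\ell)$.

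To pass to limits we need a uniform bound. By (11) and (27),

$$\|\Psi_t(x,t)\|^2\le\mathrm{const}\cdot\mathrm{tr}\,[J(1+J)^{-2}].$$

Each ordered eigenvalue of $J$ increases with $x$ and at least doubles over the distance $L$. The integral of the trace over $x$ is therefore at most $4nL$. So $\partial_t\Psi_j$ is bounded in $L^2$ by a constant that depends only on the exponents and on $n$.

Suppose now that translates of $\Psi_j$ converge pointwise, together with their time derivatives, to a normalized state. The states then converge in $L^2$, since the norms agree, and their derivatives converge weakly. By dominated convergence in $t$, the integrals (26) converge. In particular, $\delta_j^g$ is continuous in $s$.

For $n=1$ we have $\Omega=\Omega_0+\Omega_1\cos\omega t$, where, after a translation,

$$\Omega_0=1+\frac{e^{2\kappa x}}{2\kappa}+\frac{s^2e^{2\kappa'x}}{2\kappa'},\qquad \Omega_1=\frac{2se^{(\kappa+\kappa')x}}{\kappa+\kappa'} .$$

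The time integration in (26) is elementary and gives the phase

$$\gamma_\kappa(s)=2\pi\int_{-\infty}^\infty\frac{s^2e^{2\kappa'x}\,\Omega_0-\tfrac12(\kappa+\kappa')\,\Omega_1^2}{(\Omega_0^2-\Omega_1^2)^{3/2}}\,dx. \tag{31}$$

This function is even in $s$ and vanishes at $s=0$. As $s\to\infty$, a translation turns the seed into $s^{-\kappa/\kappa'}e_\kappa+e_{\kappa'}$. The state then tends to a stationary one of energy $-\kappa'^2$, so $\gamma_\kappa(s)\to(\kappa^2-\kappa'^2)T=2\pi$.

For general $n$, move the origin to $x=j\ell$ and let $\ell\to\infty$. The columns with index $l>j$ tend to zero. Multiply each column with $l<j$ by $e^{-\kappa_l(j-l)\ell}$ and rescale $C$ accordingly, which leaves $\Psi_j$ unchanged. In the limit, $\Psi_j$ is the last column of $\Psi$ for the data

$$(e_{\kappa_1},\dots,e_{\kappa_{j-1}},\phi_j),\qquad C=\mathrm{diag}(0,\dots,0,1).$$

Block inversion of $\Omega$ gives $\Psi_j=W'\phi_j/\hat\Omega$. Here $W'$ is the operator (10) of the first $j-1$ seeds with $C=0$, and $\hat\Omega=1/M_{jj}$. From $\partial_xM_{jj}=-|\Psi_j|^2$ we get $\hat\Omega=1+\int_{-\infty}^x|W'\phi_j|^2dy$.

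For $W'$ the limits (13) are identities, so (14) gives

$$W'e_\kappa=e_\kappa\prod_{l<j}\frac{\kappa-\kappa_l}{\kappa+\kappa_l}.$$

The product is nonzero at $\kappa=\kappa_j$ and $\kappa=\kappa_j'$, by the incongruence assumption. The limit is therefore a translated one-level state. For each $j$ with $\kappa_j^2>\omega$, there is thus a constant $\vartheta_j>0$ such that

$$\delta_j^g(s,\ell)\to\gamma_{\kappa_j}(\vartheta_js_j)\qquad(\ell\to\infty).$$

The argument applies along any convergent sequence of $s$, so the convergence is uniform on bounded sets.

Choose a target value in $(0,2\pi)$ for each of these levels. Take a large cube $0\le s_j\le s_{\max}$, and then a large $\ell$. The phase $\delta_j^g$ is below its target on the face $s_j=0$ and above it on the face $s_j=s_{\max}$. By the Poincaré–Miranda theorem [17], continuous functions on a cube, the $j$-th of which has opposite signs on the $j$-th pair of faces, have a common zero. So all the targets are attained at once. We have proved the following.

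**Theorem 3.** *Let the $\kappa_j^2$ be pairwise incongruent modulo $\omega$. Every localized $T$-periodic scalar reflectionless potential with transmission coefficient (29) has exactly $n$ cyclic states, with total phases $\kappa_j^2T$.*

*(a) If all $\kappa_j^2\le\omega$, every such potential is stationary and all its geometric phases vanish.*

*(b) Otherwise, the geometric phases of the levels with $\kappa_j^2>\omega$ can be assigned arbitrary values in $(0,2\pi)$, simultaneously, by a potential of the form (6), (30).*

## 5. Conclusion

The rotating Bargmann potentials of [1] belong to a larger explicit class, which has been shown to contain every localized reflectionless time-periodic Hermitian potential, for any number of channels. The evolution operator and all cyclic states have been given for the whole class. For a one-channel Bargmann well with nonresonant levels, the scattering data fix the total phases. They force the geometric phases to vanish precisely when the driving frequency is at least the largest binding energy.

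The completeness proof uses both periodicity and exponential decay. It does not cover slowly decaying potentials, nonperiodic driving, or the Dirac equation.
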